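\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\one{\mathbf{1}}

\begin{document}
\title[The Knudsen minimum in tubes]{The Knudsen minimum for the Boltzmann equation in tubes, with and without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the pressure-driven flow of a rarefied gas along a straight tube, governed by the linearized Boltzmann equation. Knudsen observed in 1909 that the flow rate $Q$ first decreases when the inverse Knudsen number $\delta$ is raised from zero. We prove this and find the exact rate. For hard spheres and cutoff hard potentials, with any piecewise smooth cross-section and any positive accommodation coefficient, $Q(0)-Q(\delta)=c\,\delta\log(1/\delta)+O(\delta)$ with an explicit $c>0$. For non-cutoff kernels of order $s\in(0,1)$, in convex tubes with diffuse walls, the law is different: $Q(0)-Q(\delta)\sim c\,\delta^{1/(1+2s)}$. Here the sign of $c$ comes from a comparison principle for a fractional Kolmogorov equation. As an application, in both cases $Q$ attains its minimum at a finite Knudsen number.
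\end{abstract}

\section{Introduction and main results}

\subsection{Problem setting}
This paper concerns the steady flow that a small pressure gradient drives along a tube $D\times\R$. The cross-section $D\subset\R^2$ is a bounded Lipschitz domain whose boundary consists of finitely many $C^2$ arcs. We write the velocity as $v=(w,z)\in\R^2\times\R$, where $z$ is the axial component, and put $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. Insert the density $\mu\{1+\eps_0(f(x,v)-x_3)\}$, $x\in D$, into the stationary Boltzmann equation. The terms of first order in $\eps_0$ give
\begin{equation}\label{eq}
w\cdot\nabla_xf+\delta Lf=z,\qquad (x,v)\in D\times\R^3 .
\end{equation}
Here $\delta$ is the inverse Knudsen number and
\[
Lf=\iint_{\R^3\times\mathbb S^2}B\,\mu_*\,(f+f_*-f'-f'_*)\,d\sigma\,dv_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
The kernel is $B=|v-v_*|^\gamma b(\theta)$, where $\theta$ is the angle between $\sigma$ and $v-v_*$. We make one of two assumptions.
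\begin{itemize}
\item[(C)] \emph{Cutoff:} $0\le\gamma\le1$ and $0<\inf b\le\sup b<\infty$.
\item[(N)] \emph{Non-cutoff:} $-3<\gamma\le1$; $b$ is continuous and positive on $(0,\pi/2]$, vanishes on $(\pi/2,\pi]$, and $\theta^{2+2s}b(\theta)\to b_0>0$ as $\theta\to0$, for some $0<s<1$.
\end{itemize}
Hard spheres satisfy (C). After the usual symmetrization of $b$, the repulsive potential $r^{-1/s}$ satisfies (N) with $\gamma=1-4s$.

Let $n(x)$ be the outer normal at a regular point of $\partial D$, and let $\Sigma_\pm$ be the set of pairs $(x,v)$ with $x$ regular and $\pm w\cdot n>0$. The wall obeys Maxwell's law with accommodation coefficient $\alpha\in(0,1]$. The diffuse part of this law vanishes on functions that are odd in $z$, so the boundary condition reads
\begin{equation}\label{bc}
f(x,v)=(1-\alpha)f(x,R_xv)\quad\text{on }\Sigma_-,\qquad R_xv=(w-2(w\cdot n)n,z).
\end{equation}
The solution of \eqref{eq}--\eqref{bc} will be unique, hence indeed odd in $z$. The quantity of interest is the \emph{flow rate}
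\[
Q(\delta)=\int_D\int_{\R^3}z f\mu\,dv\,dx .
\]

For $\delta=0$ the solution is explicit. For almost every $(x,\omega)\in D\times\mathbb S^1$, let $N(x,\omega,\rho)$ be the number of reflections on the billiard path of length $\rho$ that leaves $x$ in the direction $-\omega$. With the convention $0^0=1$, set
\[
f_0=\frac z{|w|}\int_0^\infty(1-\alpha)^{N(x,w/|w|,\rho)}d\rho,\qquad
P(\rho)=\int_D\int_{\mathbb S^1}(1-\alpha)^{N(x,\omega,\rho)}d\omega\,dx .
\]
Since $N\ge\rho/\operatorname{diam}D-1$, the function $P$ decays exponentially, and the free molecular flow rate
\[
Q(0)=\int_D\int_{\R^3} zf_0\mu\,dv\,dx=\frac1{2\sqrt{2\pi}}\int_0^\infty P(\rho)\,d\rho
\]
is finite. If $D$ is convex and $\alpha=1$, then
\begin{equation}\label{tau}
f_0=z\,\tau(x,w),\qquad \tau(x,w)=\int_0^\infty\one_D(x-tw)\,dt .
\end{equation}

\subsection{Main results}
Solutions for $\delta>0$ are taken in the energy space defined in Section \ref{S-not}. They exist and are unique by Lemma \ref{L-exist}.

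\subsubsection{Cutoff kernels}
Let $\nu(v)=\iint B\mu_*\,d\sigma\,dv_*$ be the collision frequency and $\bar\nu=\int\nu\mu\,dv$ its mean.

\begin{theorem}\label{T-cut}
Assume {\rm(C)} and $0<\alpha\le1$. Then, as $\delta\to0$,
\begin{equation}\label{cut}
Q(\delta)=Q(0)-\frac{\bar\nu}{2\pi}\Big(\int_0^\infty\rho P(\rho)\,d\rho\Big)\,\delta\log\frac1\delta+O(\delta).
\end{equation}
\end{theorem}

\begin{remark}
For $\alpha=1$ the integral in \eqref{cut} is the measure of the set of pairs $(x,y)$ with $[x,y]\subset D$. In a convex tube the coefficient is therefore $\bar\nu|D|^2/2\pi$. It depends on the gas only through $\bar\nu$, and on the tube only through its area.
\end{remark}

\subsubsection{Non-cutoff kernels}
Now $\nu=\infty$, and the correction is governed by the fractional Kolmogorov equation
\begin{equation}\label{model}
\xi\cdot\nabla_xF+(-\Delta_\xi)^sF=c\quad\text{in }D\times\R^2,\qquad F=0\quad\text{on }\Sigma_- ,
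\end{equation}
with a constant $c$. Let $S_t$ be the isotropic stable process in $\R^2$ with $\mathbb E e^{ik\cdot S_t}=e^{-t|k|^{2s}}$, and put
\begin{equation}\label{U}
W_t=\int_0^tS_u\,du,\qquad U(x,\xi)=\int_0^\infty\mathbb P(x-t\xi+W_t\in D)\,dt .
\end{equation}

\begin{theorem}\label{T-non}
Assume {\rm(N)}, $\alpha=1$, and that $D$ is convex. Then \eqref{model} with $c=1$ has a unique solution $F\in L^2(D;\dot H^s(\R^2))$, and
\[
\kappa_s(D):=\int_D\int_{\R^2}(U-F)\,d\xi\,dx
\]
is finite and strictly positive. As $\delta\to0$,
\begin{equation}\label{non}
Q(\delta)=Q(0)-\Lambda\,\kappa_s(D)\,\delta^{\frac1{1+2s}}+o\big(\delta^{\frac1{1+2s}}\big),
\end{equation}
where $\Lambda>0$ depends only on $B$ and is given by \eqref{Lambda}.
\end{theorem}

\begin{remark}
For the potential $r^{-k}$, $k>1$, the exponent in \eqref{non} is $k/(k+2)$. In particular it is $2/3$ for Maxwell molecules. An angular cutoff thus changes the order of the first correction to free molecular flow.
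\end{remark}

\subsubsection{The Knudsen minimum}
Let $\mathfrak m=\int w_1z\,L^{-1}(w_1z)\,\mu\,dv$ be the viscosity, and let
\[
\mathcal T(D)=\sup_{0\ne u\in C_c^\infty(D)}\Big(\int_Du\Big)^2\Big/\int_D|\nabla u|^2
\]
be the torsional rigidity of $D$.

\begin{theorem}\label{T-min}
Under the assumptions of Theorem \ref{T-cut} or of Theorem \ref{T-non}, the function $Q$ is continuous on $[0,\infty)$ and attains its minimum. Every minimizer $\delta_*$ satisfies
\[
Q(\delta_*)<Q(0),\qquad 0<\delta_*<\mathfrak m\,Q(0)/\mathcal T(D).
\]
\end{theorem}

\begin{remark}
We do not prove that the minimizer is unique. Without cutoff, we do not treat non-convex cross-sections or $\alpha<1$.
\end{remark}

\subsection{History and motivation}
In his experiments on capillaries, Knudsen \cite{Kn} found that the flow per unit pressure drop passes through a minimum as the pressure is lowered. The Navier--Stokes equations with first-order slip predict a monotone curve, and the effect is known as Knudsen's paradox. Smoluchowski \cite{Sm} computed $Q(0)$ for general cross-sections. Pollard and Present \cite{PP} attributed the initial decrease to collisions that interrupt long flights nearly parallel to the axis. This is the mechanism behind Theorem \ref{T-cut}. For the BGK model, the minimum was computed by Cercignani and Daneri \cite{CD} between plates, and by Cercignani and Sernagiotto \cite{CS} and Ferziger \cite{Fe} in a circular pipe, where a term $\delta\log\delta$ appears in the formal expansion. The survey \cite{SS} collects numerical and experimental data.

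Between parallel plates the flow rate diverges as $\delta\to0$, so a minimum exists as soon as $Q$ grows at both ends. For hard spheres, Chen, Chen, Liu and Sone \cite{CCLS} proved a logarithmic divergence in the companion problem of thermal transpiration, and Takata and Funagane \cite{TF} analysed both flows. A tube, which is the geometry of Knudsen's experiment, is different. There $Q(0)$ is finite, and the question is the sign of a correction.

The closest earlier work is that of Funagane and Takata \cite{FT}. For hard spheres in a circular pipe with diffuse reflection, they obtained the flow rate at small $\delta$ by an iteration with an explicit convergence estimate. We claim no novelty for the logarithmic order in that case. Theorem \ref{T-cut} gives the coefficient in closed form for every cross-section and every $\alpha$. For potentials of infinite range we know of no earlier result on the sign or the order of $Q(\delta)-Q(0)$ in a tube, and Theorem \ref{T-non} is the principal contribution of this paper.

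\subsection{Notations}\label{S-not}
Constants $C$ may depend on $D$, $B$ and $\alpha$, but not on $\delta$. We write $\langle v\rangle=(1+|v|^2)^{1/2}$, $T=w\cdot\nabla_x$, $A=(-\Delta_\xi)^s$ and
\[
(f,g)=\int_D\int_{\R^3}fg\mu\,dv\,dx,\qquad f^\flat(x,w,z)=f(x,-w,z).
\]
Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$, and put $\zeta_r(y)=\zeta(|y|/r)$. The quadratic form of $L$ is denoted by $\L$. It splits as $\L=\E+\K$, where
\[
\E(f,g)=\frac12\iiint B\mu\mu_*(f'-f)(g'-g)\,d\sigma\,dv_*\,dv .
\]
For functions of $(x,v)$ these forms are also integrated over $D$. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the span of $1,v,|v|^2$. Let $V$ be the completion of $C_c^\infty(\R^3)$ in the norm
\[
\|f\|_V^2=\int\nu f^2\mu\,dv\quad\text{under (C)},\qquad
\|f\|_V^2=\E(f,f)+\int\langle v\rangle^{\gamma+2s}f^2\mu\,dv\quad\text{under (N)}.
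\]
We set $X=L^2(D;V)$, with dual $X'$ for the pairing $(\cdot,\cdot)$, and $Y=L^2(D;\dot H^s(\R^2))$. Recall that $\dot H^s(\R^2)\subset L^{2/(1-s)}$. By the fractional Hardy inequality, $\dot H^s(\R^2)$ consists of the functions $u$ with finite Gagliardo seminorm and $|\xi|^{-s}u\in L^2$.

For velocities in $\R^m$, $m=2$ or $3$, let $\D$ be the set of $\varphi\in C_c^\infty(\R^2\times\R^m)$ whose support meets $\partial D\times\R^m$ only in $\Sigma_-$. We will solve
\begin{equation}\label{aux}
Tf+\delta Lf=h\in X',\qquad f=(1-\alpha)f\circ R_x\quad\text{on }\Sigma_- .
\end{equation}
Under (C), a solution is an $f\in X$ that satisfies the equation and whose trace lies in $L^2(|w\cdot n|\mu)$ and satisfies the boundary condition. Under (N), where $\alpha=1$, a solution is an $f\in X$ such that
\begin{equation}\label{weak}
-(f,T\varphi)+\delta\L(f,\varphi)=(h,\varphi)\qquad\text{for all }\varphi\in\D .
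\end{equation}
Solutions $F\in Y$ of \eqref{model} are defined in the same way, with $m=2$ and Lebesgue measure in $\xi$.

\subsection{Difficulties and methodologies}
The free solution $f_0$ behaves like $1/|w|$, so the perturbation series in $\delta$ diverges at its first term. We work instead with the following estimate and reciprocity relation.

\begin{lemma}\label{L-exist}
Assume {\rm(C)} and $0<\alpha\le1$, or {\rm(N)} and $\alpha=1$. For $\delta>0$ and $h\in X'$, the system \eqref{aux} has a unique solution $f=G_\delta h$, and
\begin{gather}
\|f\|_X\le C(\delta+\delta^{-1})\|h\|_{X'},\qquad \delta\L(f,f)\le(h,f),\label{est}\\
(h_1^\flat,G_\delta h_2)=(h_2^\flat,G_\delta h_1)\qquad\text{for }h_1,h_2\in X'.\label{rec}
\end{gather}
\end{lemma}

Under (C), the loss term produces the logarithm, and \eqref{est}--\eqref{rec} show that the remaining terms contribute $O(\delta)$.

Under (N) there is no loss term to isolate. The first step is to show that the correction is carried by the velocities $|w|\approx\delta^{1/(1+2s)}$, where transport and grazing collisions balance. The second is to blow up this region, which leads to \eqref{model}.

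The third step is to find the sign. It is not evident, because a deflection can lengthen a flight as well as shorten it. We compare with a particle that is allowed to cross the wall. Its mean total time in $D$ is $U$. Once we integrate over all initial velocities, the noise has no net effect on this time (Lemma \ref{L-J}). The wall removes every return visit to $D$, whereas a straight flight never returns to a convex set. The next lemma expresses the resulting loss.

\begin{lemma}\label{L-comp}
Every solution $F\in Y$ of \eqref{model} satisfies $|F|\le|c|U$ almost everywhere. In particular, there is at most one solution. If $c=1$, then $F<U$ on a set of positive measure.
\end{lemma}

Both lemmas are proved in Section \ref{S-aux}, and the two expansions in Section \ref{S-main}. Section \ref{S-app} applies them to the Knudsen minimum.

\section{Solvability of the auxiliary systems \eqref{aux} and \eqref{model}}\label{S-aux}

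\subsection{Estimates on the collision operator}
The operator $L$ commutes with orthogonal changes of $v$, and in particular with $\flat$. Under either assumption,
\begin{equation}\label{coer}
C^{-1}\|f-\Pi f\|_V^2\le\L(f,f)\le C\|f\|_V^2,\qquad L\Pi=0 .
\end{equation}

Under (C) this is classical \cite{Gr,CIP}, and so are the following facts. We have $L=\nu-K$, where $\nu$ is radial and Lipschitz and $C^{-1}\le\nu\le C\langle v\rangle$. Moreover
\begin{equation}\label{grad}
\sqrt\mu\,|Kf|\le k_0*(\sqrt\mu\,|f|),\qquad k_0(y)=C|y|^{-1}e^{-|y|^2/10}.
\end{equation}

Under (N) we use the results of Alexandre, Morimoto, Ukai, Xu and Yang \cite[Propositions 2.1, 2.2 and Lemma 2.15]{AMUXY}, which hold for $0<s<1$ and $\gamma>-3$. In their notation, $\E$ and $\K$ are the forms of $\L_1$ and $\L_2$ acting on $\sqrt\mu f$. The two propositions show that $\|f\|_V$ is equivalent to their non-isotropic norm of $\sqrt\mu f$. Their results give \eqref{coer} and
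\begin{gather}
C^{-1}\|\langle v\rangle^{\gamma/2}\sqrt\mu f\|_{H^s}\le\|f\|_V\le C\|\langle v\rangle^{\gamma/2+s}\sqrt\mu f\|_{H^s},\label{sob}\\
|\K(f,g)|\le C\|f\|_V\|g\|_{L^2(\mu)}.\label{K}
\end{gather}
Hardy's inequality in the variable $w\in\R^2$ and \eqref{sob} imply
\begin{equation}\label{hardy}
\int_{\R^3}|w|^{-2s}\langle v\rangle^\gamma f^2\mu\,dv\le C\|f\|_V^2 .
\end{equation}

\begin{lemma}\label{L-mult}
If $M(v)$ is bounded and Lipschitz, then $\|Mf\|_V\le C\|M\|_{W^{1,\infty}}\|f\|_V$. Consequently $\zeta_R(v)f\to f$ in $V$ as $R\to\infty$, for every $f\in V$.
\end{lemma}
\begin{proof}
Only (N) needs an argument. Write $M'f'-Mf=M'(f'-f)+f(M'-M)$. Since $|v'-v|\le\theta|v-v_*|$,
\[
\iint B\mu_*\min(1,|v'-v|^2)\,d\sigma\,dv_*\le C\int|v-v_*|^{\gamma+2s}\mu_*\,dv_*\le C\langle v\rangle^{\gamma+2s}.
\]
This proves the bound. The convergence follows from the density of $C_c^\infty$.
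\end{proof}

Under (N), we parametrize collisions by $v'=v+y$ and $v'_*=v+q$ with $q\perp y$. Carleman's representation (see, e.g., \cite{Si}) gives
\begin{gather*}
\E(f,g)=\frac12\iint j(v,y)\big(f(v+y)-f(v)\big)\big(g(v+y)-g(v)\big)\,dy\,dv,\\
j(v,y)=\frac{4\mu(v+y)}{|y|}\int_{q\perp y}\mu(v+q)\,|y+q|^{\gamma-1}b(\theta)\,dq,\qquad\tan\frac\theta2=\frac{|y|}{|q|}.
\end{gather*}
For $e\in\mathbb S^2$ define the positive continuous function
\[
\Gamma(v,e)=2^{-2s}b_0\int_{q\perp e}\mu(v+q)|q|^{\gamma+1+2s}\,dq .
\]

\begin{lemma}\label{L-j}
We have $j(v,y)\le C|y|^{-3-2s}$. As $r\to0$, $r^{3+2s}j(v,re)\to\mu(v)\Gamma(v,e)$, locally uniformly in $(v,e)$.
\end{lemma}
\begin{proof}
On the support of $b$ we have $|y|\le|q|$, so
\[
|y|^{2+2s}|y+q|^{\gamma-1}b(\theta)\le C|q|^{\gamma+1+2s},\qquad \gamma+1+2s>-2 .
\]
Let $v_\perp$ be the projection of $v$ onto $y^\perp$. The integral of the right side against $\mu(v+q)\,dq$ is at most $C\langle v_\perp\rangle^4$, while $\mu(v+y)\le Ce^{-|v_\perp|^2/2}$. This gives the bound. The limit follows by dominated convergence, because $\theta\sim2|y|/|q|$ as $y\to0$.
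\end{proof}

Finally, we set
\begin{equation}\label{Lambda}
\begin{gathered}
a(z)=\int_{\R^3}(1-\cos y_1)\frac{\Gamma((0,z),y/|y|)}{|y|^{3+2s}}\,dy,\qquad\lambda(z)=a(z)^{\frac1{1+2s}},\\
\Lambda=\int_\R z^2\mu(0,z)\lambda(z)\,dz .
\end{gathered}
\end{equation}
The function $a$ is positive, continuous and polynomially bounded, so $0<\Lambda<\infty$.

\subsection{A Green inequality}
Under (N) we do not assume that solutions have square integrable traces. The next lemma replaces Green's formula. Its proof follows the renormalization method for kinetic traces, as in \cite{Mi}. In this subsection $v\in\R^m$, $w$ is the vector of its first two components, and all integrals and dualities are unweighted. Put $d(x)=\operatorname{dist}(x,\R^2\setminus D)$.

\begin{lemma}\label{L-green}
Let $u\in L^2(D;H^s_{\rm loc}(\R^m))$ and $g\in L^2(D;H^{-s}_{\rm loc}(\R^m))$ satisfy $-\iint uT\varphi=\langle g,\varphi\rangle$ for all $\varphi\in\D$. Then
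\begin{equation}\label{layer}
\lim_{\eta\to0}\frac1\eta\iint_{0<d<\eta}\psi^2u^2=0\qquad\text{for all }\psi\in\D .
\end{equation}
Moreover, if $\beta\in C^2(\R)$, $\beta\ge0$, $\beta(0)=0$ and $\beta''$ is bounded, then
\begin{equation}\label{green}
-\iint_{D\times\R^m}\beta(u)T\varphi\le\langle g,\beta'(u)\varphi\rangle\qquad\text{for all }0\le\varphi\in C_c^\infty(\R^2\times\R^m).
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1. Chain rule.} Suppose that $Tu=g$ in $O\times\R^m$ for an open set $O$, and let $\varphi$ be Lipschitz with compact support in $O\times\R^m$. Then \eqref{green} holds on $O$ with equality. Indeed, mollification in $x$ commutes with $T$, and the identity is classical for the mollified pair $(u_n,g_n)$. Locally, $g_n\to g$ strongly in $L^2_xH^{-s}_v$. Since $\beta'$ is Lipschitz, $\beta'(u_n)\varphi$ is bounded in $L^2_xH^s_v$, and it converges weakly to $\beta'(u)\varphi$. So we can pass to the limit.

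\textbf{Step 2. Proof of \eqref{layer}.} The product of $\psi$ with any smooth function belongs to $\D$. Hence $\tilde u=\one_D\psi u$ satisfies
\[
T\tilde u=\tilde g:=\one_D(\psi g+uT\psi)\quad\text{in all of }\R^2\times\R^m .
\]
As $\tilde u$ has compact support, Step 1 applies with $\beta(t)=t^2$ and $\varphi=(1-d/\eta)_+$. It yields
\[
\frac1\eta\iint_{0<d<\eta}\psi^2u^2\,w\cdot\nabla d\le2\int_{0<d<\eta}\|\tilde g\|_{H^{-s}}\|\tilde u\|_{H^s}\,dx\longrightarrow0 .
\]
Near a regular boundary point, $\nabla d$ equals $-n$ at the nearest point of $\partial D$. By the definition of $\D$, the factor $w\cdot\nabla d$ is therefore bounded below by a positive constant on $\operatorname{supp}\psi\cap\{0<d<\eta\}$ for small $\eta$. This proves \eqref{layer}.

\textbf{Step 3. Proof of \eqref{green}.} Assume first that $\beta$ is bounded, and let $\chi_\eta=\min(1,(d/\eta-1)_+)$. Step 1 with the test function $\varphi\chi_\eta$ gives
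\[
-\iint\beta(u)\chi_\eta T\varphi=\langle g,\beta'(u)\varphi\chi_\eta\rangle+\frac1\eta\iint_{\eta<d<2\eta}\beta(u)\varphi\,w\cdot\nabla d .
\]
Take $\psi\in\D$ with $0\le\psi\le1$, and insert $1=\psi^2+(1-\psi^2)$ in the last integral. Since $\beta(t)\le Ct^2$, the part with $\psi^2$ tends to zero by \eqref{layer}. The upper limit of the other part is at most
\[
(\sup\beta)\int_{\Sigma_-}(1-\psi^2)\varphi\,|w\cdot n| .
\]
The corners contribute nothing here, because the part of $\{0<d<2\eta\}$ within distance $r>\eta$ of a corner has area at most $Cr\eta$. We may take $\psi=1$ on any compact subset of $\Sigma_-$, so this bound is arbitrarily small, and \eqref{green} follows.

For general $\beta$, apply the result to $\beta\zeta_R$. These functions have uniformly bounded second derivatives, so we can let $R\to\infty$ as in Step 1.
\end{proof}

\subsection{Existence and reciprocity: Proof of Lemma \ref{L-exist}}\leavevmode

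\textbf{Step 1. A priori estimate.} Let $M=1-\eta\zeta_1(v)\,x\cdot w$, where $\eta>0$ is fixed so small that $|M-1|\le\alpha/4$ on $\overline D\times\R^3$. We claim that every solution satisfies
\begin{equation}\label{acc}
(Tf,f)\ge0,\qquad(Tf,Mf)\ge\frac\eta2\big(\zeta_1|w|^2,f^2\big).
\end{equation}
Under (C) this is Green's formula. The boundary terms are nonnegative, because $M(x,v)\ge(1-\alpha)^2M(x,R_xv)$. Under (N), Lemma \ref{L-green} applies to $u=f$ by \eqref{sob}, since the weight $\mu$ can be absorbed in the test functions. Take $\beta(t)=t^2/2$, and let $\varphi$ equal $\zeta_R(v)\mu$ or $M\zeta_R(v)\mu$ on $\overline D$. Then let $R\to\infty$, using Lemma \ref{L-mult}.

The first inequality in \eqref{acc} gives $\delta\L(f,f)\le(h,f)$. The second, with Lemma \ref{L-mult}, gives
\[
(\zeta_1|w|^2,f^2)\le C\big(\|h\|_{X'}+\delta\L(f,f)^{1/2}\big)\|f\|_X .
\]
The range of $\Pi$ is finite dimensional, so \eqref{coer} implies $\|f\|_X^2\le C\L(f,f)+C(\zeta_1|w|^2,f^2)$. Combining these bounds,
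\[
\|f\|_X^2\le C(1+\delta^{-1})\|h\|_{X'}\|f\|_X+C\delta^{1/2}\|h\|_{X'}^{1/2}\|f\|_X^{3/2}.
\]
This proves \eqref{est} and uniqueness.

\textbf{Step 2. The case (C).} Replace $L$ by $L_t=\nu-tK=(1-t)\nu+tL$, $0\le t\le1$. Step 1 used only the two inequalities in \eqref{coer}, and these hold for $L_t$ uniformly in $t$. For $t=0$, the problem with prescribed inflow is solved by integration along characteristics. The map from the inflow to $(1-\alpha)$ times the reflected outflow is a strict contraction in $L^2(|w\cdot n|\mu)$, so \eqref{aux} is solvable for $t=0$. Since $K:X\to X'$ is bounded, the method of continuity gives a solution for $t=1$.

If $f$ and $g$ both satisfy \eqref{bc}, the substitution $v\mapsto R_xv$ shows that the integrals of $fg^\flat\mu\,w\cdot n$ over $\Sigma_+$ and $\Sigma_-$ cancel. As $T(g^\flat)=-(Tg)^\flat$, we obtain $(Tf,g^\flat)=(f,(Tg)^\flat)$. This gives \eqref{rec}.

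\textbf{Step 3. The case (N).} For $\varphi\in\D$, the function $\varphi^\flat$ vanishes on $\Sigma_-$. It solves \eqref{aux} with the source $h_\varphi=(-T\varphi+\delta L\varphi)^\flat$. Hence $\|\varphi\|_X\le C(\delta+\delta^{-1})\|h_\varphi^\flat\|_{X'}$. By the Hahn--Banach theorem, the functional $h_\varphi^\flat\mapsto(h,\varphi)$ is represented by some $f\in X$, and this is \eqref{weak}.

By uniqueness, no nonzero element of $X$ annihilates all the $h_\varphi^\flat$. So the sources $h_\varphi$ are dense in $X'$. For $h_1=h_\varphi$, the identity \eqref{rec} is exactly \eqref{weak}. The general case follows by continuity. \qed

\subsection{Comparison with the whole plane: Proof of Lemma \ref{L-comp}}
The density $p_t$ of $S_t$ is positive, bounded and self-similar, and $p_t(y)\le Ct|y|^{-2-2s}$ \cite{BG}. The variables $W_t=\int_0^t(t-u)\,dS_u$ and $tS_t-W_t=\int_0^tu\,dS_u$ have the same characteristic function,
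\begin{equation}\label{char}
\mathbb Ee^{ik\cdot W_t}=\exp\Big(-\frac{t^{1+2s}|k|^{2s}}{1+2s}\Big).
\end{equation}
The integrand in \eqref{U} is therefore at most $\min(1,Ct^{-2-1/s})$. It follows that $U$ is bounded, continuous and strictly positive on $\R^2\times\R^2$.

\textbf{Step 1. Kato's inequality.} Apply \eqref{green} to $u=F$ and $g=c-AF$, with $\beta(t)=\sqrt{t^2+\eta^2}-\eta$. For $\varphi_1,\varphi_2\ge0$, convexity of $\beta$ gives
\[
(t_1-t_2)\big(\beta'(t_1)\varphi_1-\beta'(t_2)\varphi_2\big)\ge\big(\beta(t_1)-\beta(t_2)\big)(\varphi_1-\varphi_2).
\]
Hence $\langle AF,\beta'(F)\varphi\rangle\ge\iint\beta(F)A\varphi$. Since $|\beta'|\le1$, letting $\eta\to0$ yields
\begin{equation}\label{kato}
\iint_{D\times\R^2}|F|\,(-T+A)\varphi\le|c|\iint_{D\times\R^2}\varphi\qquad\text{for }0\le\varphi\in C_c^\infty(\R^2\times\R^2).
\end{equation}
This extends to smooth $\varphi\ge0$ whose derivatives of order at most two are $O(\langle\xi\rangle^{-2-2s})$, uniformly in $x$. Indeed, $(-T+A)(\zeta_R(\xi)\varphi)$ converges pointwise and is $O(\langle\xi\rangle^{-1-2s})$ uniformly in $R\ge1$. The function $|F|\langle\xi\rangle^{-1-2s}$ is integrable because $|\xi|^{-s}F\in L^2$.

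\textbf{Step 2. The bound.} For $0\le\Theta\in C_c^\infty(D\times\R^2)$ put
\[
\varphi_t(x,\xi)=\mathbb E\,\Theta(x+t\xi+W_t,\xi+S_t).
\]
This function solves the backward Kolmogorov equation $\partial_t\varphi_t=(T-A)\varphi_t$. By the bound on $p_t$, it has the decay required in Step 1, locally uniformly in $t\ge0$. Integrating \eqref{kato} in time gives
\[
\iint|F|\Theta\le\iint|F|\varphi_t+|c|\int_0^\infty\iint_{D\times\R^2}\varphi_u\,dx\,d\xi\,du .
\]
In the last integral, use the arguments of $\Theta$ as new variables. Since $uS_u-W_u$ has the law of $W_u$, the integral equals $\iint\Theta U$.

Next, $\varphi_t\le(\sup_x\Theta)*p_t$, and the right side tends to zero in $L^{2/(1+s)}(\R^2)$ as $t\to\infty$. Since $F\in L^2(D;L^{2/(1-s)})$, we get $\iint|F|\varphi_t\to0$. Thus $|F|\le|c|U$.

\textbf{Step 3. Strictness.} Let $c=1$ and suppose that $F=U$ almost everywhere. Then \eqref{layer} gives $\int_{\Sigma_-}\psi^2U^2=0$ for every $\psi\in\D$. This contradicts $U>0$. \qed

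\medskip
The last lemma of this section is where convexity fixes the sign.

\begin{lemma}\label{L-J}
Let $D$ be convex, and put $J(R)=\int_D\int_{\R^2}\zeta_R(\xi)(\tau-U)\,d\xi\,dx$. Then $J$ is bounded on $(0,\infty)$, and $J(R)\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
The function $y\mapsto|D\cap(D+y)|$ has Fourier transform $|\widehat{\one_D}|^2$. By \eqref{tau}, \eqref{U} and \eqref{char},
\[
J(R)=\frac1{(2\pi)^2}\int_0^\infty\!\!\int_{\R^2}|\widehat{\one_D}(k)|^2R^2\,\widehat{\zeta_1}(Rtk)\Big(1-e^{-\frac{t^{1+2s}|k|^{2s}}{1+2s}}\Big)dk\,dt .
\]
Use $1-e^{-y}\le y^\vartheta$ with $0<\vartheta<1$, and substitute $t=u/(R|k|)$. Since $\widehat{\zeta_1}$ decays rapidly,
\[
|J(R)|\le C_\vartheta R^{1-\vartheta(1+2s)}\int_{\R^2}|\widehat{\one_D}(k)|^2|k|^{-1-\vartheta}dk\le C'_\vartheta R^{1-\vartheta(1+2s)}.
\]
The choice $\vartheta=1/(1+2s)$ gives boundedness, and any larger $\vartheta<1$ gives the limit.
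\end{proof}

\section{Proof of the main results}\label{S-main}
Throughout this section $0<\delta\le1$ and $f=G_\delta z$, so that $Q(\delta)=(z,f)$.

\subsection{Cutoff kernels: Proof of Theorem \ref{T-cut}}
Specular reflection preserves $z$, $|w|$ and $\nu$. Hence
\[
f_1(x,v)=\frac z{|w|}\int_0^\infty(1-\alpha)^{N(x,w/|w|,\rho)}e^{-\delta\nu\rho/|w|}\,d\rho
\]
solves $Tf_1+\delta\nu f_1=z$ with the boundary condition \eqref{bc}. It satisfies $|f_1|\le|z|/(\delta\nu)$, so it lies in $X$ and has a square integrable trace. Therefore $f=f_1+\delta G_\delta Kf_1$. By \eqref{rec},
\begin{equation}\label{dec}
Q(\delta)=(z,f_1)+\delta(Kf_1^\flat,f)=(z,f_1)+\delta(Kf_1^\flat,f_1)+\delta^2(Kf_1^\flat,G_\delta Kf_1).
\end{equation}

We also have $|f_1|\le C|z|/|w|$, so $\sqrt\mu f_1$ is bounded in $L^{3/2}(\R^3)$, uniformly in $x$ and $\delta$. The kernel $k_0$ in \eqref{grad} lies in $L^{6/5}\cap L^{3/2}$. By Young's inequality, $\sqrt\mu Kf_1$ is uniformly bounded in $L^2\cap L^3$. Thus $(Kf_1^\flat,f_1)$ and $\|Kf_1\|_{X'}$ are bounded. By \eqref{est}, the last two terms in \eqref{dec} are $O(\delta)$.

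For the first term, we use polar coordinates in $w$ and write $\mu(r,z)$, $\nu(r,z)$ with $r=|w|$:
\[
Q(0)-(z,f_1)=\int_0^\infty P(\rho)\int_\R z^2\int_0^\infty\mu(r,z)\big(1-e^{-\delta\rho\nu(r,z)/r}\big)\,dr\,dz\,d\rho .
\]
Consider the inner integral. The range $r\ge1$ contributes $O(\delta\rho\langle z\rangle e^{-z^2/2})$. On $r\le1$, replacing $\mu(r,z)$ and $\nu(r,z)$ by their values at $r=0$ causes an error of the same size, because both are Lipschitz in $r$. For every $y>0$,
\[
\int_0^1\big(1-e^{-\delta y/r}\big)dr=\delta y\int_{\delta y}^\infty\frac{1-e^{-u}}{u^2}\,du=y\,\delta\log\frac1\delta+O\big(\delta y(1+|\log y|)\big).
\]
Take $y=\rho\nu(0,z)$. All errors are integrable against $z^2P(\rho)\,dz\,d\rho$, so
\[
Q(0)-(z,f_1)=\delta\log\frac1\delta\int_0^\infty\rho P(\rho)\,d\rho\int_\R z^2\nu(0,z)\mu(0,z)\,dz+O(\delta).
\]
Since $\nu\mu$ is radial, the last integral equals $\bar\nu/2\pi$. This proves \eqref{cut}. \qed

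\subsection{Non-cutoff kernels: Proof of Theorem \ref{T-non}}
Put
\[
\eps=\delta^{\frac1{1+2s}},\qquad\phi_r=(1-\zeta_r(w))\,z\,\tau(x,w).
\]
In this subsection $\zeta_r$ always acts on the transverse velocity.

\begin{lemma}\label{L-phi}
For $0<r\le1$ we have $\|\phi_r\|_X\le Cr^{-s}$ and $\|\zeta_rz\|_{X'}\le Cr^{1+s}$.
\end{lemma}
\begin{proof}
By \eqref{hardy},
\[
\|\zeta_rz\|_{X'}^2\le C\int_{|w|\le2r}|w|^{2s}\langle v\rangle^{-\gamma}z^2\mu\,dv\le Cr^{2+2s}.
\]

For the first bound, write $\tau(x,w)=\ell(x,w/|w|)/|w|$, where $\ell\le\operatorname{diam}D$. Since $D$ is convex, $\ell(x,\cdot)$ is Lipschitz on $\mathbb S^1$, and $|\partial_\omega\ell|=\ell\,|\tan\varpi|$ almost everywhere. Here $\varpi$ is the angle between $\omega$ and the inner normal at the boundary point $y=x-\ell\omega$. In the coordinates $(y,\varpi,\ell)$ we have $dx\,d\omega=\cos\varpi\,d\ell\,d\varpi\,dy$. Hence
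\[
\int_D\int_{\mathbb S^1}|\partial_\omega\ell|^p\le C\int_{-\pi/2}^{\pi/2}|\tan\varpi|^p\cos\varpi\,d\varpi<\infty\qquad\text{for }p<2 .
\]
Fix $p$ with $\max(1,2s)<p<2$. The function $\chi=(\zeta_2-\zeta_1)\tau$ is bounded and supported in $1\le|w|\le4$, and $\nabla_w\chi\in L^p(D\times\R^2)$. Therefore
\[
\iint|\chi(x,w+y)-\chi(x,w)|^2\,dw\,dx\le C\min(1,|y|^p),
\]
and so $\chi\in Y$. By homogeneity,
\[
(1-\zeta_r)\tau=\sum_{k\ge0}(2^kr)^{-1}\chi\big(x,w/(2^kr)\big),
\]
and the $k$-th term has norm $(2^kr)^{-s}\|\chi\|_Y$. Thus $\|(1-\zeta_r)\tau\|_Y\le Cr^{-s}$. Multiplication by the Schwartz function $\langle v\rangle^{\gamma/2+s}\sqrt\mu\,z$ maps $\dot H^s(\R^2_w)$ boundedly into $H^s(\R^3)$. Now apply \eqref{sob}.
\end{proof}

\textbf{Step 1. Localization at $|w|\approx\eps$.} Integration along characteristics shows that $T\phi_r=(1-\zeta_r)z$, with zero inflow in the sense of \eqref{weak}. Hence
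\begin{equation}\label{phi}
\phi_r=G_\delta\big((1-\zeta_r)z+\delta L\phi_r\big).
\end{equation}
In particular $f-\phi_\eps=G_\delta(\zeta_\eps z-\delta L\phi_\eps)$. Lemma \ref{L-phi} and \eqref{est} give
\begin{equation}\label{fbound}
\|f\|_X\le C\eps^{-s}+C\delta^{-1}\big(\eps^{1+s}+\delta\eps^{-s}\big)\le C\eps^{-s}.
\end{equation}
Apply \eqref{rec} to the source in \eqref{phi} and to $z$. The result is
\[
((1-\zeta_r)z,f)+\delta\L(\phi_r^\flat,f)=(z,\phi_r)=((1-\zeta_r)z,f_0),
\]
that is, $Q(0)-Q(\delta)=(\zeta_rz,f_0-f)+\delta\L(\phi_r^\flat,f)$. Take $r=R\eps\le1$. By Lemma \ref{L-phi} and \eqref{fbound},
\begin{equation}\label{loc}
\Big|\frac{Q(0)-Q(\delta)}\eps-\frac1\eps(\zeta_{R\eps}z,f_0-f)\Big|\le CR^{-s},
\end{equation}
with $C$ independent of $R$ and $\eps$.

\textbf{Step 2. Compactness.} Define $F_\eps(x,\xi,z)=\eps f(x,\eps\xi,z)$. By \eqref{hardy} and \eqref{fbound},
\begin{equation}\label{Fh}
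\int_D\iint|\xi|^{-2s}F_\eps^2\;(\langle v\rangle^\gamma\mu)\big|_{v=(\eps\xi,z)}\,d\xi\,dz\,dx\le C .
\end{equation}
Along a subsequence, $F_\eps\rightharpoonup F_0$ in $L^2(D\times\mathcal B)$ for every ball $\mathcal B\subset\R^3$, and $F_0$ satisfies \eqref{Fh} with $\eps=0$.

For $y=(y',y_3)\in\R^2\times\R$ put
\[
j_\eps(\xi,z,y)=\eps^{3+2s}j\big((\eps\xi,z),\eps y\big),\qquad
j_0(\xi,z,y)=\mu(0,z)\frac{\Gamma((0,z),y/|y|)}{|y|^{3+2s}},
\]
and for $\eps\ge0$ put
\[
\mathsf D_\eps u=\sqrt{j_\eps}\,\big(u(x,\xi+y',z+\eps y_3)-u(x,\xi,z)\big).
\]
By Lemma \ref{L-j}, $j_\eps\le C|y|^{-3-2s}$, and $j_\eps\to j_0$ locally uniformly on $\{y\ne0\}$. In the space $\mathcal H=L^2(dx\,d\xi\,dz\,dy)$, a change of variables gives
\[
\|\mathsf D_\eps F_\eps\|_{\mathcal H}^2=2\eps^{2s}\E(f,f)\le C .
\]
Test $\mathsf D_\eps F_\eps$ against continuous functions with compact support in $\{y\neq0\}$, and move the translation onto the test function. This shows that $\mathsf D_\eps F_\eps\rightharpoonup\mathsf D_0F_0$ in $\mathcal H$.

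The function $j_0$ is homogeneous in $y$ and invariant under rotations of $y'$. So $\int j_0\,dy_3$ is a positive multiple of $|y'|^{-2-2s}$, and by \eqref{Lambda},
\begin{equation}\label{symbol}
\int_{\R^3}(1-\cos k\cdot y')\,j_0\,dy=\mu(0,z)\,a(z)\,|k|^{2s}.
\end{equation}
Together with \eqref{Fh}, this shows that $F_0(\cdot,\cdot,z)\in Y$ for almost every $z$.

\textbf{Step 3. The limit equation.} Let $\Phi=\Phi_1(x,\xi)\Phi_2(z)$ with $\Phi_1\in\D$ and $\Phi_2\in C_c^\infty(\R)$. Then $\mathsf D_\eps\Phi\to\mathsf D_0\Phi$ strongly in $\mathcal H$. Indeed, on $\{1/n\le|y|\le n\}$ the convergence is uniform and the supports stay in a fixed compact set. On the complement, the integral of $|\mathsf D_\eps\Phi|^2$ is at most a constant times the integral of $\min(1,|y|^2)|y|^{-3-2s}$, which is small for large $n$.

Take $\varphi(x,v)=\Phi(x,w/\eps,z)$ in \eqref{weak}, and divide by $\eps^2$. Since $\delta=\eps^{1+2s}$, we find
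\[
-\iiint\big(F_\eps\,\xi\cdot\nabla_x\Phi+z\Phi\big)\mu(\eps\xi,z)+\frac12\langle\mathsf D_\eps F_\eps,\mathsf D_\eps\Phi\rangle_{\mathcal H}=-\eps^{2s-1}\K(f,\varphi).
\]
We have $(\varphi,\varphi)^{1/2}\le C\eps$. By \eqref{K} and \eqref{fbound}, the right side is therefore $O(\eps^s)$. Let $\eps\to0$, use \eqref{symbol}, and let $\Phi_1$ run through a countable dense subset of $\D$. For almost every $z$ we obtain
\[
\xi\cdot\nabla_xF_0+a(z)AF_0=z,\qquad F_0=0\quad\text{on }\Sigma_- ,
\]
in the weak sense. Equivalently, $\lambda F_0(x,\lambda\xi,z)$ solves \eqref{model} with $c=z$, where $\lambda=\lambda(z)$. Choosing one such $z\ne0$ shows that \eqref{model} with $c=1$ has a solution $F\in Y$. By Lemma \ref{L-comp} this solution is unique, and
\begin{equation}\label{F0}
F_0(x,\xi,z)=\frac z{\lambda(z)}F\Big(x,\frac\xi{\lambda(z)}\Big).
\end{equation}
In particular the whole family $F_\eps$ converges.

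\textbf{Step 4. Conclusion.} For fixed $R$,
\[
\frac1\eps(\zeta_{R\eps}z,f_0-f)=\iiint\zeta_R(\xi)\,z\,\big(z\tau(x,\xi)-F_\eps\big)\mu(\eps\xi,z)\,d\xi\,dz\,dx .
\]
With $v=(\eps\xi,z)$, the factor $|\xi|^{-s}(\langle v\rangle^\gamma\mu)^{1/2}F_\eps$ converges weakly in $L^2$ by \eqref{Fh}. The complementary factor $\zeta_Rz|\xi|^s(\langle v\rangle^{-\gamma}\mu)^{1/2}$ converges strongly. By \eqref{F0}, the integral therefore tends to
\[
\Psi(R)=\int_\R z^2\mu(0,z)\lambda(z)\,I\Big(\frac R{\lambda(z)}\Big)dz,\qquad I(R)=\int_D\int_{\R^2}\zeta_R(\tau-F)\,d\xi\,dx .
\]
Now \eqref{loc} gives
\[
\limsup_{\eps\to0}\Big|\frac{Q(0)-Q(\delta)}\eps-\Psi(R)\Big|\le CR^{-s}\qquad\text{for every }R\ge1 .
\]
It follows that $\Psi(R)$ has a finite limit as $R\to\infty$, and that $(Q(0)-Q(\delta))/\eps$ converges to the same limit.

To identify it, write
\[
I(R)=J(R)+\int_D\int_{\R^2}\zeta_R(U-F)\,d\xi\,dx .
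\]
By Lemma \ref{L-J}, the first term is bounded and tends to zero. By Lemma \ref{L-comp}, the second is nonnegative and increases to $\kappa_s(D)\in(0,\infty]$. Dominated and monotone convergence give $\Psi(R)\to\Lambda\kappa_s(D)$. Hence $\kappa_s(D)$ is finite, and \eqref{non} holds. \qed

\section{Application to the Knudsen minimum}\label{S-app}
It remains to see that $Q$ is large for large $\delta$. The following bound is of the variational type introduced by Cercignani \cite{Ce}. It says that Poiseuille's no-slip law never overestimates the flow rate.

\begin{lemma}\label{L-pois}
Under the assumptions of Lemma \ref{L-exist}, $Q(\delta)\ge\delta\,\mathcal T(D)/\mathfrak m$ for all $\delta>0$.
\end{lemma}
\begin{proof}
Let $f=G_\delta z$ and $u\in C_c^\infty(D)$. Test the equation with $u(x)z$. Under (N) this is justified by inserting $\zeta_R(v)$ and using Lemma \ref{L-mult}. Since $Lz=0$,
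\[
\int_Du\,dx=-(f,z\,w\cdot\nabla u).
\]
For a unit vector $e\in\R^2$, the function $z\,w\cdot e$ is orthogonal to the range of $\Pi$, so \eqref{coer} defines $L^{-1}(z\,w\cdot e)\in V$. Rotation invariance and the Cauchy--Schwarz inequality for $\L$ give
\[
\Big(\int z\,(w\cdot e)\,g\mu\,dv\Big)^2\le\mathfrak m\,\L(g,g)\qquad\text{for }g\in V .
\]
By \eqref{est}, $\L(f,f)\le Q(\delta)/\delta$. Hence $(\int_Du)^2\le\mathfrak m\,\delta^{-1}Q(\delta)\int_D|\nabla u|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-min}]
The identity $G_\delta-G_{\delta'}=(\delta'-\delta)G_\delta LG_{\delta'}$ and \eqref{est} show that $Q$ is continuous on $(0,\infty)$. By Theorem \ref{T-cut} or Theorem \ref{T-non}, $Q$ is also continuous at $0$, and $Q(\delta)<Q(0)$ for all small $\delta>0$. By Lemma \ref{L-pois}, $Q(\delta)\ge Q(0)$ whenever $\delta\ge\mathfrak mQ(0)/\mathcal T(D)$. The minimum is therefore attained, is smaller than $Q(0)$, and is attained only in the stated interval.
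\end{proof}

As an example, take Knudsen's circular pipe, with radius one and $\alpha=1$. Then
\[
\int_0^\infty P\,d\rho=\iint_{D\times D}\frac{dx\,dy}{|x-y|}=\frac{16\pi}3,\qquad\int_0^\infty\rho P\,d\rho=\pi^2,\qquad\mathcal T(D)=\frac\pi8 .
\]
For hard spheres and for the potential $r^{-k}$, $k>1$, we obtain respectively
\begin{align*}
Q(\delta)&=\frac{4\sqrt{2\pi}}3-\frac{\pi\bar\nu}2\,\delta\log\frac1\delta+O(\delta),\\
Q(\delta)&=\frac{4\sqrt{2\pi}}3-\big(\Lambda\kappa_{1/k}(D)+o(1)\big)\,\delta^{\frac k{k+2}} .
\end{align*}
In both cases the flow rate has a minimum below its free molecular value, and the minimum is attained at some $0<\delta_*<\frac{32}3\sqrt{2/\pi}\,\mathfrak m$.

\end{document}
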